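\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryA}{Corollary A}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dsig}{\,\mathrm{d}\sigma}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\dpi}{\,\mathrm{d}\pi}
\newcommand{\dkap}{\,\mathrm{d}\kappa}
\newcommand{\ddbar}{\partial\bar\partial}

\begin{document}

\title[Critical integrability of Bergman projections]{Critical exponential
integrability for Bergman projections of bounded functions}
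\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm proved that Bergman projections of bounded functions satisfy a
uniform Gaussian integrability estimate on circles for every exponent
$a<1$, and that the estimate fails for $a>1$. He left the case $a=1$
open. We prove that the estimate holds for $a=1$, also for Hilbert space
valued functions, and that no faster growing integrand is admissible.
\end{abstract}

\maketitle

\section{Introduction}

The theorem below gives the exact exponent in a Gaussian estimate for
Bloch functions that goes back to Makarov \cite{Makarov}. In it,
$\mathrm{d}A$ and $\mathrm{d}m$ are area on the unit disk $\D$ and length
on the unit circle $\T$, both normalized to have total mass one, and
\[
P\mu(z)=\int_\D\frac{\mu(w)}{(1-z\bar w)^2}\dA(w)
\]
is the Bergman projection of $\mu$. For $0<r<1$ and $\zeta\in\T$ we put
\[
L=L(r)=\log\frac1{1-r^2},\qquad
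X_{\mu,r}(\zeta)=\frac{r^2|P\mu(r\zeta)|}{\sqrt{L(r)}}.
\]

\begin{theoremA}[Hedenmalm (2017), {\cite[Theorem 1.3.1]{Hed1}}]
If $\mu\colon\D\to\C$ is measurable, $|\mu|\le1$, and $0<a<1$, then
\begin{equation}\label{eq:hed}
\int_\T\exp\left(aX_{\mu,r}^2\right)\dm\le\frac{10}{(1-a)^{3/2}},
\qquad 0<r<1.
\end{equation}
For $a>1$ there is such a $\mu$ for which the integral tends to infinity
as $r\to1$.
\end{theoremA}

The normalization $|\mu|\le 1$ comes from quasiconformal mappings. After
an inversion, $z^2P\mu(z)$ becomes the Beurling transform of a function
supported in $\bar\D$ and bounded by one. This transform is the first
variation of the logarithm of the derivative along the corresponding
holomorphic motion.

Theorem A has the following consequence for moments
\cite[Section 1.7]{Hed1}.

\begin{corollaryA}
If $|\mu|\le1$ and $0<p<\infty$, then
\[
\int_\T X_{\mu,r}^p\dm\le10(3+p)^{3/2}\left(\frac p{2e}\right)^{p/2},
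\qquad 0<r<1.
\]
\end{corollaryA}

Whether the integrals in \eqref{eq:hed} stay bounded at the critical
value $a=1$ was left open in \cite[Remark 1.3.2(a)]{Hed1}. As Hedenmalm
points out, the situation resembles that of the unit ball of the
Dirichlet space. There the subcritical estimate is due to Beurling
\cite{Beurling}, and the critical one was proved half a century later by
Chang and Marshall \cite{CM}. Their theorem does not apply here, since
the normalized dilates of $P\mu$ need not have bounded Dirichlet
integrals.

More is known about values of $X_{\mu,r}$ that are small compared with
the largest possible value $\sqrt L$. Hedenmalm \cite{Hed2} proved that
the universal asymptotic variance
\[
\Sigma^2=\sup_{|\mu|\le1}\ \limsup_{r\to1}\int_\T X_{\mu,r}^2\dm,
\]
studied by Astala, Ivrii, Per\"al\"a and Prause \cite{AIPP}, is strictly
less than one. Ivrii \cite{Ivrii} and Ivrii and Kayumov \cite{IK} showed
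that the asymptotic variance controls integral means with small exponent
and moments of low order. These results do not reach the largest values
of $X_{\mu,r}$, which are the ones that make the exponent $a=1$ critical.

The purpose of this note is to settle the critical case: the integrals
are bounded by an absolute constant. Both main steps of the proof are
statements about positive harmonic functions.

\section{Main results}\label{sec:main}

Let $\cH$ be a separable complex Hilbert space, with norm $|\cdot|$ and
inner product $\langle\cdot,\cdot\rangle$, linear in the first variable.
The definitions of $P\mu$ and $X_{\mu,r}$ make sense for bounded
measurable $\mu\colon\D\to\cH$, and Hedenmalm's question concerns
$\cH=\C$. We write $\D_r=\{z\colon|z|<r\}$ and
$\partial=\frac12(\partial_x-i\partial_y)$. The letters $c$ and $C$
denote positive absolute constants, which may change from line to line.
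In particular, they do not depend on $\cH$.

\begin{theorem}\label{thm:critical}
There is an absolute constant $C$ such that, for every measurable
$\mu\colon\D\to\cH$ with $|\mu|\le1$ and every $0<r<1$,
\begin{equation}\label{eq:critical}
\int_\T\exp\left(\frac{r^4|P\mu(r\zeta)|^2}{\log\frac1{1-r^2}}\right)
\dm(\zeta)\le C.
\end{equation}
\end{theorem}

A Gaussian tail bound, even an exact one, would not give
\eqref{eq:critical}. If a random variable $X\ge0$ exceeds each $t\ge0$
with probability $e^{-t^2}$, then $\exp(\min\{X^2,L\})$ has expectation
$1+L$. So one has to show that $X_{\mu,r}$ is strictly better than
Gaussian between the two ends of its range, and to lose no more than a
constant factor at the ends. The next theorem does this. Put
\begin{equation}\label{eq:G}
G(\zeta)=r^2\zeta\,P\mu(r\zeta),\qquad\zeta\in\T.
\end{equation}
Since $\int_\D|1-r\zeta\bar w|^{-2}\dA(w)=L/r^2$, we have $|G|\le L$
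whenever $|\mu|\le1$.

\begin{theorem}\label{thm:remainder}
Let $\psi(x)=x^2(1-x)^2$. There are absolute constants $0<c\le 1$ and $C$
such that, for $\mu$ and $r$ as in Theorem \ref{thm:critical},
\begin{equation}\label{eq:laplace}
\int_\T e^{2\kappa|G|}\dm\le C\exp\left(\kappa^2L-c\,\psi(\kappa)L\right),
\qquad0\le\kappa\le1,
\end{equation}
and
\begin{equation}\label{eq:remainder}
\int_\T\exp\left(\frac{|G|^2}L+c\,\psi\Big(\frac{|G|}L\Big)L\right)\dm\le C.
\end{equation}
\end{theorem}

Theorem \ref{thm:critical} is contained in \eqref{eq:remainder}. We do
not determine the best constants, and we do not claim that $\psi$ is the
best possible remainder.

The proof starts from the two tools of \cite{Hed1}, namely a duality
identity and Green's formula for the entropy of a positive harmonic
function $f$. To these we add two estimates. The first, Lemma
\ref{lemma:global}, says that the hyperbolic gradient of $\log f$ cannot
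have nearly constant length $\kappa$ unless $\kappa$ is close to $0$ or
$1$. It is a nonlinear version of the zero packing estimate of
\cite{Hed2}, which corresponds to the limit $\kappa\to0$, and we pass
from a local to a global statement by M\"obius averaging as in that
paper. The second, Lemma \ref{lemma:direction}, controls the direction
$G/|G|$. It replaces the usual division of the range into narrow sectors,
which costs an unbounded factor. This is also the reason why the
dimension of $\cH$ plays no role.

Our last result identifies all increasing integrands for which a uniform
bound holds. Thus the function $e^{t^2}$ in Theorem \ref{thm:critical} is
optimal up to a constant factor.

\begin{theorem}\label{thm:optimal}
Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing, and let
\[
S(\Phi)=\sup_{\mu,r}\int_\T\Phi(X_{\mu,r})\dm,
\]
the supremum being over all measurable $\mu\colon\D\to\C$ with
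$|\mu|\le1$ and all $0<r<1$. Then, with $C$ as in Theorem
\ref{thm:critical},
\[
\frac1{\pi e^4}\,\sup_{t\ge0}\Phi(t)e^{-t^2}\le S(\Phi)\le
C\sup_{t\ge0}\Phi(t)e^{-t^2}.
\]
\end{theorem}

For $\Phi(t)=t^p$ the supremum over $t$ equals $(p/2e)^{p/2}$. Hence the
factor $10(3+p)^{3/2}$ in Corollary A can be replaced by an absolute
constant, and the resulting bound is sharp up to an absolute factor for
every $p$.

\section{Proof of Theorems \ref{thm:critical} and \ref{thm:remainder}}

In the four lemmas of this section, $f$ is a positive harmonic function
in $\D$ with $f(0)=1$. We set
\[
\lambda(z)=\lambda_f(z)=(1-|z|^2)\frac{|\partial f(z)|}{f(z)},\qquad
\mathrm{d}\sigma(z)=\frac{f(z)}{1-|z|^2}\dA(z).
\]
Harnack's inequality gives $0\le\lambda\le1$. The function $\lambda_f$
does not change when $f$ is multiplied by a positive constant, and
$\lambda_{f\circ\varphi}=\lambda_f\circ\varphi$ for every conformal
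automorphism $\varphi$ of $\D$.

For $t\ge0$ let $\rho_t=(1-e^{-t})^{1/2}$, and for a continuous function
$g$ on $\D$ let
\[
\E_t\,g=\int_\T g(\rho_t\zeta)f(\rho_t\zeta)\dm(\zeta).
\]
By the mean value property, $\E_t$ is the average with respect to a
probability measure. In polar coordinates,
\begin{equation}\label{eq:polar}
\int_{\D_r}g\dsig=\int_0^L\E_t\,g\dt,\qquad\text{and so}\qquad
\sigma(\D_r)=L.
\end{equation}
We use Green's formula in the form
\begin{equation}\label{eq:green}
\int_\T g(\rho\zeta)\dm(\zeta)-g(0)
=\int_{\D_\rho}\ddbar g(z)\log\frac{\rho^2}{|z|^2}\dA(z),
\end{equation}
where $g\in C^2(\D)$ and $0<\rho<1$.

\begin{lemma}\label{lemma:local}
There is an absolute constant $c_0>0$ such that
\[
\int_{\D_{1/2}}(\lambda-\kappa)^2\dA\ge c_0\,\psi(\kappa),
\qquad0\le\kappa\le1.
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa>0$. Put $q=\lambda/\kappa$ and
\[
\varepsilon=\Big(\int_{\D_{1/2}}(q-1)^2\dA\Big)^{1/2}.
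\]
We have to show that $1-\kappa\le C\varepsilon$, so we may also assume
that $\varepsilon\le1$.

On $\D_{1/2}$ we have $1/3\le f\le3$ and $|\partial f|\le4$. The function
$h=\partial f/\kappa$ is holomorphic, and $|h|\le4q$ on $\D_{1/2}$. Thus
the norm of $h$ in $L^2(\D_{1/2},\mathrm{d}A)$ is at most $6$, and hence
$|h|+|h'|\le C$ on $\D_{1/3}$. It follows that
\[
q=(1-|z|^2)|h|/f
\]
is $M$-Lipschitz on $\D_{1/3}$, for an absolute constant $M\ge3$.

If $|q-1|\ge1/2$ at some point of $\D_{1/4}$, then $|q-1|\ge1/4$ on the
disk of radius $1/(4M)$ about that point. In this case
$\varepsilon\ge1/(16M)$, and we are done. Otherwise $h$ has no zeros in
$\D_{1/4}$, and $|\log q|\le2|q-1|$ there. Since $\log|h|$ and $f$ are
harmonic in $\D_{1/4}$,
\[
-\ddbar\log q=\frac1{(1-|z|^2)^2}-\frac{|\partial f|^2}{f^2}
=\frac{1-\lambda^2}{(1-|z|^2)^2}\ge1-\lambda
\]
in this disk. Fix a smooth function $\chi\ge0$ with compact support in
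$\D_{1/4}$ and $\int\chi\dA=1$. Integration by parts and the
Cauchy--Schwarz inequality give
\begin{align*}
1-\kappa&=\int(1-\lambda)\chi\dA+\kappa\int(q-1)\chi\dA\\
&\le-\int(\log q)\,\ddbar\chi\dA+\int|q-1|\chi\dA\le C\varepsilon.
\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemma:global}
There is an absolute constant $0<c_1\le1$ such that, if $L=L(r)\ge3$, then
\[
\int_{\D_r}(\lambda-\kappa)^2\dsig\ge c_1\psi(\kappa)L,
\qquad0\le\kappa\le1.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{d}\tau=(1-|z|^2)^{-2}\dA$ be the invariant measure, and let
\[
B(w)=\Big\{z\in\D\colon\Big|\frac{z-w}{1-\bar wz}\Big|<\frac12\Big\},
\qquad w\in\D.
\]
Then $\tau(B(w))=1/3$, and $z\in B(w)$ if and only if $w\in B(z)$. Apply
Lemma \ref{lemma:local} to $(f\circ\varphi)/f(w)$, where $\varphi$ is an
automorphism with $\varphi(0)=w$. Since $\mathrm{d}\tau\ge\mathrm{d}A$,
we obtain
\begin{equation}\label{eq:localinv}
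\int_{B(w)}(\lambda-\kappa)^2\dtau\ge c_0\psi(\kappa).
\end{equation}

We have $\mathrm{d}\sigma=W\dtau$ with $W(z)=(1-|z|^2)f(z)$. For
$z\in B(w)$, both $f(z)/f(w)$ and $(1-|z|^2)/(1-|w|^2)$ lie between $1/3$
and $3$. In particular $W(w)\le9W(z)$. Define $r'$ by
$1-r'^2=3(1-r^2)$. Then $\sigma(\D_{r'})=L-\log3\ge L/2$, and
$B(w)\subset\D_r$ for $w\in\D_{r'}$. We integrate \eqref{eq:localinv}
over $\D_{r'}$ with respect to $\sigma$ and use Fubini's theorem:
\begin{align*}
\frac{c_0}2\psi(\kappa)L
&\le\int_{\D_r}(\lambda(z)-\kappa)^2\int_{B(z)}W(w)\dtau(w)\dtau(z)\\
&\le3\int_{\D_r}(\lambda-\kappa)^2\dsig.\qedhere
\end{align*}
\end{proof}

In the next two lemmas, $F\colon\D\to\C^N$ is a harmonic function with
$|F|\le f$. We write
\begin{equation}\label{eq:uv}
u=\frac Ff,\qquad v=1-|u|^2,\qquad\nu=(1-|z|^2)|\partial u|,
\end{equation}
and
\[
V(t)=\E_t\,v,\qquad\delta(t)=\E_t(1-\lambda).
\]
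The functions $v$, $V$ and $\delta$ take values in $[0,1]$.

Each real component $u_j$ of $u$ satisfies
$f\Delta u_j+2\nabla f\cdot\nabla u_j=0$, and therefore
$\Delta(fu_j^2)=2f|\nabla u_j|^2$. Summing over the components, we get
\[
\ddbar(f|u|^2)=f\left(|\partial u|^2+|\bar\partial u|^2\right).
\]
So \eqref{eq:green}, applied to $g=f|u|^2$, shows that $V$ is
non-increasing. If we let $\rho\to1$ in the same formula and use
$1-|z|^2\le\log|z|^{-2}$, we also find that
\begin{equation}\label{eq:nu2}
\int_\D\nu^2\dsig=\int_\D f|\partial u|^2(1-|z|^2)\dA\le1.
\end{equation}

\begin{lemma}\label{lemma:covariance}
For all $t\ge0$ and $\ell\ge1$,
\[
\E_t\,\nu\le3\left(\delta(t)+e^{-\ell}\right)^{1/2}
\big(V(t)-V(t+\ell)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $b=\rho_{t+\ell}$ and $|z|=\rho_t$. The Poisson kernel of $\D_b$ and
its derivative are
\[
k(z,\zeta)=\frac{b^2-|z|^2}{|b\zeta-z|^2},\qquad
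\partial_zk(z,\zeta)=\frac{b\zeta}{(b\zeta-z)^2},\qquad\zeta\in\T.
\]
Put
\[
\xi(\zeta)=\frac{b^2-|z|^2}b\,\frac{\partial_zk(z,\zeta)}{k(z,\zeta)},
\qquad
\theta=\frac{b^2-|z|^2}{b(1-|z|^2)}=\frac{1-e^{-\ell}}b.
\]
Then $|\xi|=1$ and $\theta\ge1-e^{-\ell}$. Consider the probability
measure
\[
\mathrm{d}\pi_z(\zeta)=k(z,\zeta)\frac{f(b\zeta)}{f(z)}\dm(\zeta)
\]
on $\T$, and let $U(\zeta)=u(b\zeta)$. The Poisson formulas for $f$ and
$F$, their derivatives, and the identity
$f\partial u=\partial F-u\,\partial f$ give
\begin{gather*}
\int U\dpi_z=u(z),\qquad\Big|\int\xi\dpi_z\Big|=\theta\lambda(z),\\
\Big|\int(U-u(z))\,\xi\dpi_z\Big|=\theta\nu(z).
\end{gather*}
The last integral does not change if we subtract from $\xi$ its mean.
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cov}
\theta\nu(z)\le\left(1-\theta^2\lambda(z)^2\right)^{1/2}Q(z)^{1/2},
\qquad Q(z)=\int|U|^2\dpi_z-|u(z)|^2.
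\end{equation}

The mean of $k(\cdot,\zeta)$ over the circle $|z|=\rho_t$ is one, so
\[
\E_t\,Q=\E_{t+\ell}|u|^2-\E_t|u|^2=V(t)-V(t+\ell).
\]
Moreover,
\[
1-\theta^2\lambda^2\le2(1-\theta\lambda)\le2(1-\lambda+e^{-\ell}).
\]
Now apply $\E_t$ to \eqref{eq:cov} and use the Cauchy--Schwarz inequality
once more. Since $\sqrt2/\theta\le\sqrt2/(1-e^{-1})<3$, the lemma
follows.
\end{proof}

\begin{lemma}\label{lemma:direction}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$, depending
only on $\varepsilon$, such that
\[
\int_{\D_r}\nu\dsig\le C(\varepsilon)
+\varepsilon\int_{\D_r}\left((1-\lambda)^2+v\right)\dsig,\qquad0<r<1.
\]
\end{lemma}

\begin{proof}
Let $\ell(t)=(1+t)^{1/4}$ and $Y(t)=V(t)-V(t+\ell(t))$, so that
$0\le Y\le1$. By Lemma \ref{lemma:covariance},
\[
\E_t\,\nu\le3\sqrt{\delta(t)Y(t)}+3e^{-\ell(t)/2}.
\]
Put $\eta=2\varepsilon/3$. The weighted inequality between the arithmetic
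and geometric means gives
\begin{align*}
\sqrt{\delta Y}
&=(\eta\delta^2)^{1/4}(\eta\ell^3Y)^{1/2}(\eta^{-3}\ell^{-6})^{1/4}\\
&\le\frac\eta4\,\delta^2+\frac\eta2\,\ell^3Y+\frac1{4\eta^3}\,\ell^{-6}.
\end{align*}
Both $\ell^{-6}=(1+t)^{-3/2}$ and $e^{-\ell/2}$ are integrable on
$(0,\infty)$. Thus, by \eqref{eq:polar},
\begin{equation}\label{eq:oned}
\int_{\D_r}\nu\dsig\le C(\varepsilon)+\varepsilon\int_0^L\delta^2\dt
+\varepsilon\int_0^L\ell^3Y\dt.
\end{equation}

By Jensen's inequality, $\delta(t)^2\le\E_t\big((1-\lambda)^2\big)$, and
so
\begin{equation}\label{eq:delta}
\int_0^L\delta^2\dt\le\int_{\D_r}(1-\lambda)^2\dsig.
\end{equation}
To treat the last term of \eqref{eq:oned}, note that $V$ is smooth on
$(0,\infty)$ and non-increasing, so that
\[
Y(t)=\int_t^{t+\ell(t)}|V'(s)|\ds.
\]
Fix $s>0$ and let $s_*=\min\{s,L\}$. If $0\le t\le L$ and
$t\le s\le t+\ell(t)$, then $s_*-\ell(s_*)\le t\le s_*$, because $\ell$
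is increasing. The integral of $\ell^3$ over the set of such $t$ is
therefore at most $\ell(s_*)^4=1+s_*$. Two applications of Fubini's
theorem now yield
\begin{equation}\label{eq:Y}
\begin{split}
\int_0^L\ell^3Y\dt&\le\int_0^\infty\left(1+\min\{s,L\}\right)|V'(s)|\ds\\
&\le1+\int_0^LV(t)\dt=1+\int_{\D_r}v\dsig.
\end{split}
\end{equation}
It remains to insert \eqref{eq:delta} and \eqref{eq:Y} into
\eqref{eq:oned}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:critical} and \ref{thm:remainder}]
We first prove \eqref{eq:laplace}, with $c=c_1/2$. By composing $\mu$
with an increasing sequence of orthogonal projections of finite rank and
using monotone convergence, we may assume that $\cH=\C^N$. Since
$|G|\le L$, we may also assume that $L\ge3$.

Fix $\kappa\in[0,1]$ and let $Z=\int_\T e^{2\kappa|G|}\dm$. On $\T$,
define
\[
f=\frac{e^{2\kappa|G|}}Z,\qquad F=f\,\frac G{|G|},
\]
with $F=0$ where $G=0$. We extend both functions to $\D$ by the Poisson
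integral. Then $f$ is positive and continuous on $\bar\D$, $f(0)=1$, and
$|F|\le f$. So the lemmas above apply. Since
$\log f=2\kappa|G|-\log Z$ on $\T$, we have the Gibbs identity
\begin{equation}\label{eq:gibbs}
\log Z=2\kappa\int_\T\langle G,F\rangle\dm-\int_\T f\log f\dm.
\end{equation}

Following \cite{Hed1}, we turn both terms into area integrals. Let $a_n$
be the Fourier coefficients of $F$ on $\T$. Then
\begin{gather*}
G(\zeta)=\sum_{n\ge0}(n+1)r^{n+2}\zeta^{n+1}\int_\D\mu(w)\bar w^n\dA(w),\\
\partial F(z)=\sum_{n\ge0}(n+1)a_{n+1}z^n.
\end{gather*}
These series converge uniformly on $\T$ and on $\D_r$, respectively, and
termwise integration gives
\begin{equation}\label{eq:duality}
\int_\T\langle G,F\rangle\dm
=r^2\int_\D\langle\mu(w),(\partial F)(rw)\rangle\dA(w)
\le\int_{\D_r}|\partial F|\dA.
\end{equation}
Next, $\ddbar(f\log f)=|\partial f|^2/f$. Letting $\rho\to1$ in
\eqref{eq:green}, we get
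\begin{equation}\label{eq:entropy}
\int_\T f\log f\dm=\int_\D\frac{|\partial f|^2}f\log\frac1{|z|^2}\dA
\ge\int_{\D_r}\lambda^2\dsig.
\end{equation}

In the notation \eqref{eq:uv} we have
$\partial F=u\,\partial f+f\,\partial u$ and $2|u|\le2-v$. Therefore
\[
2|\partial F|\dA\le(2\lambda-\lambda v+2\nu)\dsig.
\]
We also have $2\kappa\lambda-\lambda^2=\kappa^2-(\lambda-\kappa)^2$ and
$\sigma(\D_r)=L$. So \eqref{eq:gibbs}, \eqref{eq:duality} and
\eqref{eq:entropy} imply
\begin{equation}\label{eq:master}
\log Z\le\kappa^2L-R-T+2\kappa\int_{\D_r}\nu\dsig,
\end{equation}
where
\[
R=\int_{\D_r}(\lambda-\kappa)^2\dsig,\qquad
T=\kappa\int_{\D_r}\lambda v\dsig\ge0.
\]
We claim that
\begin{equation}\label{eq:absorb}
2\kappa\int_{\D_r}\nu\dsig\le C+\frac12(R+T).
\end{equation}

Suppose first that $\kappa\le1/2$. Lemma \ref{lemma:global} gives
$\kappa^2L\le4R/c_1$. By \eqref{eq:nu2} and the Cauchy--Schwarz
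inequality,
\[
2\kappa\int_{\D_r}\nu\dsig\le2\kappa\sqrt L\le4\sqrt{R/c_1}
\le\frac8{c_1}+\frac R2.
\]

Suppose now that $\kappa>1/2$. This time Lemma \ref{lemma:global} gives
$(1-\kappa)^2L\le4R/c_1$, and hence
\[
\int_{\D_r}(1-\lambda)^2\dsig\le2R+2(1-\kappa)^2L
\le\Big(2+\frac8{c_1}\Big)R.
\]
Considering the cases $\lambda\ge1/4$ and $\lambda<1/4$ separately, we
see that
\[
v\le8\kappa\lambda v+16(\lambda-\kappa)^2.
\]
Thus, with $K=18+8/c_1$,
\[
\int_{\D_r}\left((1-\lambda)^2+v\right)\dsig\le K(R+T).
\]
Now \eqref{eq:absorb} follows from Lemma \ref{lemma:direction} with
$\varepsilon=1/(4K)$.

By \eqref{eq:master}, \eqref{eq:absorb} and Lemma \ref{lemma:global},
\[
\log Z\le C+\kappa^2L-\frac R2\le C+\kappa^2L-\frac{c_1}2\psi(\kappa)L.
\]
This is \eqref{eq:laplace}.

We deduce \eqref{eq:remainder} by integrating over $\kappa$. We keep the
value $c=c_1/2$, and we may assume that $L\ge1$, since otherwise the
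integrand is bounded. Given $x\in[0,1]$, the numbers $\kappa\in[0,1]$
with $|\kappa-x|\le L^{-1/2}$ fill an interval of length at least
$L^{-1/2}$. As $\sqrt\psi$ is $1$-Lipschitz on $[0,1]$, on this interval
we have
\[
x^2L\le2\kappa xL-\kappa^2L+1,\qquad\psi(x)L\le2\psi(\kappa)L+2.
\]
Consequently,
\[
\exp\left(x^2L+\frac c4\psi(x)L\right)
\le e^2\sqrt L\int_0^1
\exp\left(2\kappa xL-\kappa^2L+\frac c2\psi(\kappa)L\right)\dkap.
\]
Take $x=|G(\zeta)|/L$, integrate over $\T$, and apply
\eqref{eq:laplace}. Since $\psi(\kappa)=\psi(1-\kappa)$, and
$\psi(\kappa)\ge\kappa^2/4$ for $\kappa\le1/2$, we obtain
\begin{align*}
\int_\T\exp\left(\frac{|G|^2}L+\frac c4\psi\Big(\frac{|G|}L\Big)L\right)\dm
&\le C\sqrt L\int_0^1e^{-c\psi(\kappa)L/2}\dkap\\
&\le2C\sqrt L\int_0^\infty e^{-c\kappa^2L/8}\dkap.
\end{align*}
The last expression does not depend on $L$. Hence both assertions of
Theorem \ref{thm:remainder} hold with $c=c_1/8$. Theorem
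\ref{thm:critical} follows because $\psi\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}

The upper bound is immediate from Theorem \ref{thm:critical}. For the
lower bound we use a function whose projection has the largest possible
growth at one boundary point, as is done in \cite{Hed1} for $a>1$. Let
\[
\mu(w)=\frac{1-\bar w}{1-w}.
\]
Integration over circles gives
$\int_\D\bar w^n(1-w)^{-1}\dA(w)=1/(n+1)$. So the $n$th Taylor
coefficient of $P\mu$ is
\[
(n+1)\Big(\frac1{n+1}-\frac1{n+2}\Big)=\frac1{n+2},
\]
that is,
\[
z^2P\mu(z)=\log\frac1{1-z}-z.
\]

Given $t\ge0$, choose $r$ such that $L=t^2+4$, and consider the arc
\[
I=\{e^{i\vartheta}\colon|\vartheta|\le1-r^2\},\qquad m(I)=e^{-L}/\pi.
\]
For $\zeta\in I$ we have $|1-r\zeta|\le2(1-r^2)$, and hence
\[
r^2|P\mu(r\zeta)|\ge L-\log2-1\ge L-2.
\]
Thus $X_{\mu,r}^2\ge(L-2)^2/L\ge L-4=t^2$ on $I$. Since $\Phi$ is
non-negative and non-decreasing,
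\[
\int_\T\Phi(X_{\mu,r})\dm\ge\Phi(t)\,m(I)=\frac1{\pi e^4}\,\Phi(t)e^{-t^2}.
\]
Taking the supremum over $t$ gives the lower bound. \qed

\end{document}
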